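# Short proofs of stabilization and tracking for the heat equation with nanoparticle actuators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee, Rodrigues and Sini have two main theorems on the heat equation with point actuators: a feedback stabilization theorem, and an error estimate for realizing the actuators by plasmonic nanoparticles. We give short proofs of both from textbook facts. The first follows from one Cauchy–Schwarz inequality and the spectral theorem. The second follows by making comparison and test functions constant on the particles, which removes their large conductivity from the problem. No layer potentials, Laplace transforms or Maxwell asymptotics are needed.

## 1. Previous results and what is new

The main results of Mukherjee, Rodrigues and Sini [MRS] are Theorem 2.4 (exponential stabilization), its Corollary 2.5 (low-mode tracking), and Theorem 2.6 (tracking with nanoparticles). The only proofs I know are the following.

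* **Stabilization** is deduced from Kunisch, Rodrigues and Walter [KRW, Theorem 3.1], which also covers nonautonomous equations. That proof uses biorthogonal auxiliary functions, an oblique decomposition, a change of unknown, two energy estimates and Galerkin approximation.
* **Nanoparticle tracking** is deduced from the effective model of Cao, Mukherjee and Sini [CMS], which rests on heat layer potentials, Fourier–Laplace estimates and a Foldy–Lax analysis of Maxwell's equations. To this, [MRS] add a Lippmann–Schwinger analysis of the initial data and a pointwise estimate for the Neumann heat kernel.

The proofs below use none of these results. They also give more.

1. Theorem A identifies the threshold for the attainable decay rate.
2. The invertibility hypothesis of [MRS, Corollary 2.5] is automatic for the minimum-norm feedforward.
3. The tracking estimate in Theorem B holds uniformly down to $t=0$. The realization error, whose rate is unspecified in [MRS], is determined up to constants.

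The ingredients are classical. Splitting off the kernel of the observation comes from [KRW]. Functions that are constant on highly conducting inclusions are a familiar device; see [FV, NV] for elliptic problems with extreme contrast. We also use Aubin–Nitsche duality and Nash's argument [N]. Lemma 3 is a form of Kac's principle of not feeling the boundary; compare [LS].

Throughout, $\Omega\subset\mathbb R^3$ is a bounded connected $C^2$ domain, $\kappa>0$, and $x_1,\dots,x_M\in\Omega$ are distinct. Let $A_0=\kappa\Delta$ with Neumann conditions on $H=L^2(\Omega)$, and let $A=I-A_0$. By elliptic regularity, the norm $\|Aw\|$ on $D(A)$ is equivalent to the $H^2$ norm. Recall that $H^2\subset W^{1,6}\subset C^{0,1/2}$, both on $\Omega$ and on $\mathbb R^3$.

## 2. Stabilization

As in [KRW], give $V=H^1(\Omega)$ the norm $\|A^{1/2}w\|$. Then $V'$ has the inner product $(z,v)_*=\langle z,A^{-1}v\rangle$. Define
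$$Bu=\sum_j u_j\delta_{x_j}\in D(A)',\qquad Cz=\big((A^{-1}z)(x_j)\big)_j\in\mathbb R^M\quad(z\in H).$$
For a constant forcing $g\in D(A)'$, the closed loop is
$$\dot z=A_0z-\lambda BCz+g. \tag{1}$$
Solutions are taken in $W(I)=\{z\in L^2(I;H):\dot z\in L^2(I;D(A)')\}$ for bounded intervals $I$. Put
$$\xi=\inf\{\|z\|^2/\|z\|_*^2:\ 0\ne z\in\ker C\}.$$
With $w=A^{-1}z$, this is the infimum of $\|Aw\|^2/\|w\|_V^2$ over nonzero $w\in D(A)$ vanishing at all $x_j$. The actuator hypothesis of [MRS] therefore gives $\xi\to\infty$ along their family of actuator sets.

The orthogonal complement of $\ker C$ in $H$ is finite-dimensional, and $C$ is injective on it. Fix $k$ such that $\|z\|_*\le k|Cz|$ on this complement.

**Theorem A.** *Let $\mu>0$ and $\xi>1+\mu$. Choose $\lambda>0$ so large that $1/\xi+k^2/\lambda\le 1/(1+\mu)$. Then (1) has a unique equilibrium $z_\infty\in H$, and a unique solution for each $z(0)\in V'$. Moreover $z-z_\infty\in W(0,\infty)$, and for $t\ge s\ge0$,*
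$$\|z(t)-z_\infty\|_*\le e^{-\mu(t-s)}\|z(s)-z_\infty\|_*,\qquad \int_s^\infty\|z-z_\infty\|^2\le\frac{1+\mu}{2\mu}\|z(s)-z_\infty\|_*^2 .$$
*If instead $\xi<1+\mu$, no gain $\lambda>0$ gives the decay rate $\mu$.*

The cases $g=0$ and $g=A_0y_r+Bu_r$ give all of [MRS, Theorem 2.4]. For comparison, the argument of [KRW] applied to (1) asks for $\xi\ge 8\mu+4$.

**Proof.** The form $E(z,v)=(z,v)+\lambda\,Cz\cdot Cv$ is an equivalent inner product on $H$. Pairing with $A^{-1}v$ shows that (1) is equivalent to
$$\tfrac{d}{dt}(z,v)_*+E(z,v)-(z,v)_*=\langle g,A^{-1}v\rangle\qquad(v\in H). \tag{2}$$
Split $z\in H$ along $\ker C$ and its orthogonal complement. By Cauchy–Schwarz,
$$\|z\|_*^2\le\big(\xi^{-1/2}\|z\|+k|Cz|\big)^2\le\Big(\frac1\xi+\frac{k^2}\lambda\Big)E(z,z)\le\frac{E(z,z)}{1+\mu}. \tag{3}$$
Hence $E-(\cdot,\cdot)_*$ is also an equivalent inner product on $H$, and the Riesz theorem gives a unique equilibrium. Subtracting it, we may assume $g=0$. By time translation we may take $s=0$.

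The embedding $H\subset V'$ is compact and dense. The spectral theorem gives an orthonormal basis $(e_i)$ of $V'$, with $e_i\in H$, such that $E(e_i,v)=\nu_i(e_i,v)_*$ for all $v\in H$. By (3), $\nu_i\ge1+\mu$. Taking $v=e_i$ in (2) forces
$$z(t)=\sum_i\alpha_i e^{-(\nu_i-1)t}e_i,\qquad \alpha_i=(z(0),e_i)_* .$$
This proves uniqueness and decay. The series satisfies
$$\int_0^\infty\|z\|^2\le\int_0^\infty E(z,z)=\sum_i\frac{\nu_i\alpha_i^2}{2(\nu_i-1)}\le\frac{1+\mu}{2\mu}\|z(0)\|_*^2,$$
so it converges in $L^2(0,\infty;H)$. Its partial sums solve (1), and $A_0-\lambda BC:H\to D(A)'$ is bounded. Its sum is therefore a solution in $W(0,\infty)$.

Finally, for every $\lambda>0$, restricting the Rayleigh quotient $E(z,z)/\|z\|_*^2$ to $\ker C$ gives $\min_i\nu_i\le\xi$. This proves the last assertion. ∎

### Low-mode tracking

This subsection is not needed later. Let $P_N$ be the spectral projection onto the span $X_N$ of the first $N$ Neumann eigenfunctions. The rank condition of [MRS] says that $P_NB$ maps onto $X_N$. For $y\in X_N$, let $U_Ny$ be a solution of $P_N(A_0y+BU_Ny)=0$ depending linearly on $y$. Let $Zy$ be the equilibrium of (1) for
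$$g=A_0y+BU_Ny=(I-P_N)BU_Ny,$$
and put $T_N=P_NZ$.

If $(I+T_N)y^\star=y_r$, the steady state $y_\infty=y^\star+Zy^\star$ satisfies
$$P_Ny_\infty=y_r,\qquad y_\infty-y_r=(I-P_N)Zy^\star .$$
Taking operator norms gives [MRS, Corollary 2.5], where $I+T_N$ is assumed invertible.

*If $U_Ny$ is the minimum-norm solution, then $I+T_N$ is always invertible.* Indeed, let $y\in X_N$ and suppose $v=y+Zy$ has $P_Nv=0$. The equilibrium equation reads
$$A_0v+Bu=0,\qquad u=U_Ny+\lambda Cy-\lambda Cv .$$
Thus $u\in\ker P_NB$. Both $U_Ny$ and $Cy$ are orthogonal to this kernel, so
$$|u|^2=-\lambda\,u\cdot Cv=\lambda\langle A_0v,A^{-1}v\rangle\le0 .$$
Hence $A_0v=0$, so $v$ is constant and $v=P_Nv=0$. Now $Zy=-y$. Testing the stationary form of (2) with $y$ gives $E(y,y)=\|y\|_*^2$, and (3) yields $y=0$.

## 3. The nanoparticle theorem

From now on, vectors carry the $\ell^1$ norm and matrices the induced norm. We write $\|\cdot\|_s$ for the norm of $L^s(\mathbb R^3)$. Fix $T>0$.

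**The physical temperature.** The particles are $D_j=x_j+\delta B_j$, where the reference domains $B_j$ contain the origin. After rescaling $\delta$ by a fixed factor, the $B_j$ lie in the unit ball. Put
$$D=\bigcup_jD_j,\qquad O_j=\{|x-x_j|<2\delta\},\qquad O=\bigcup_jO_j .$$
We take $\delta\le1$ so small that the $O_j$ are disjoint and lie in a fixed bounded neighbourhood $\mathcal U$ of the particles.

After division by the background heat capacity, the transmission problem of [MRS] is
$$c\,\partial_ty_{\rm phys}-\operatorname{div}(\gamma\nabla y_{\rm phys})=q:=\sum_{\ell=1}^Pp_\ell(t)\psi_\ell(x)\quad\text{in }\mathbb R^3,\qquad y_{\rm phys}(0)=\theta. \tag{4}$$
Outside $D$ we have $c=1$ and $\gamma=\kappa$. On $D_j$ the coefficients are constants $c_j\asymp1$ and $\gamma_j\asymp\delta^{-\beta}$, with $0<\beta<2$.

The function $\psi_\ell\in L^2$ is the ohmic loss density of the $\ell$-th illumination. We use only that it is nonnegative and vanishes outside $D$. Define the *absorption matrix* $\Lambda$ by $\Lambda_{j\ell}=\int_{D_j}\psi_\ell$. Then
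$$\int_{D_j}q(t)=(\Lambda p(t))_j,\qquad \|q(t)\|_1\le|\Lambda|\,|p(t)| .$$
Write $y_{\rm phys}=S_\delta(t)\theta+u[p]$, where $S_\delta$ is the semigroup of (4) and $u[p]$ is the solution with zero initial value.

**Point sources.** Let $S(t)=e^{t\kappa\Delta}$ on $\mathbb R^3$, with kernel $\Phi(t,x)$, and put
$$w[a](t,x)=\sum_j\int_0^t\Phi(t-s,x-x_j)\,a_j(s)\,ds .$$
Since $\|\Phi(t)\|_2=(8\pi\kappa t)^{-3/4}$ is integrable on $(0,T)$, Young's inequality gives
$$\|w[a]\|_{L^r(0,T;L^2)}\lesssim\|a\|_{L^r(0,T)}\qquad(r=2,\infty). \tag{5}$$
As in [MRS], $\mathcal Y_T$ consists of the $\theta\in L^2(\mathbb R^3)$ for which
$$\|\theta\|_{\mathcal Y_T}=\|S(\cdot)\theta\|_{H^2(0,T;W^{1,\infty}(\mathcal U))}<\infty .$$

**The ideal temperature.** Fix an open set $B_{\rm obs}\Subset\Omega$ at distance $d$ from $\partial\Omega$, and any $c_0\in(0,\frac14)$. Partition $[0,T]$ into windows $I_n$ with left endpoints $t_n$ and lengths $\tau_n$. Given an input $a$, let $y$ solve
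$$\dot y=A_0y+Ba\ \text{ on }I_n,\qquad y(t_n)=y_{\rm phys}(t_n)|_\Omega .$$
For a single window, $y$ is the Neumann solution starting from $\theta|_\Omega$. Put
$$\eta_\Omega=\max_n\ e^{-c_0d^2/(\kappa\tau_n)}\big(\|y_{\rm phys}(t_n)\|_2+\|a\|_{L^1(I_n)}\big).$$
This is the restriction error $\eta_{\Omega,T}$ of [MRS], with the smaller norm $L^2$ in place of $L^1\cap L^2$ and with an explicit Gaussian constant.

The restarts are those prescribed in [MRS, §6.2], and the estimate for several windows is false without them. To see this, take $p=0$, $a=0$ and a nonzero bump $\theta\ge0$ supported outside $\Omega$, and let $\delta$ and $\max_n\tau_n$ tend to zero.

**The actuation map.** Let $U$ be the space of causal intensity histories of [MRS]. As required there, it embeds in $\{p\in H^1(0,T;\mathbb R^P):p(0)=0\}$. Their actuation map $a=Kp$ is defined by the Volterra system
$$a_i(t)+m_i\sum_{j\ne i}\int_0^t\Phi(t-s,x_i-x_j)\,a_j'(s)\,ds=(Lp(t))_i,\qquad m_i=(\gamma_i-\kappa)|D_i| . \tag{6}$$
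In their notation, $a_i=-m_i\sigma^{(i)}$ and $(Lp)_i=-m_iF_i$. We allow $L$ to be any $M\times P$ matrix, depending on $\delta$ in any way.

For a finite-dimensional $U_0\subset U$, let $K^\dagger:K(U_0)\to U_0$ be a linear right inverse of $K$, for instance the minimum-norm one. Let $C_{\rm inv}$ be its norm from $L^2(0,T)$ to $U$.

Finally, let $\eta$ be the *smallest* constant such that
$$\|u[p]-w[Kp]\|_{L^2((0,T)\times\Omega)}\le\eta\,\|p\|_U\qquad(p\in U).$$
The remainder in [MRS] is $\eta_{\rm FL}=C_{\rm inv}(\eta_{\rm src}+C_TM\delta^{\mu'})$. Here $\eta_{\rm src}$ and $M\delta^{\mu'}$ denote rates bounding $u[p]-w[G]$ and $G-Kp$, per unit $\|p\|_U$, for an intermediate amplitude $G$. Whatever these rates are, (5) and the triangle inequality give $C_{\rm inv}\eta\lesssim\eta_{\rm FL}$. It therefore suffices to prove their theorem with $C_{\rm inv}\eta$ in place of $\eta_{\rm FL}$.

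**Theorem B.** *Let $\theta\in\mathcal Y_T$.*

*(i) For every $p\in H^1(0,T;\mathbb R^P)$ with $p(0)=0$ and every bounded input $a$,*
$$\sup_{0\le t\le T}\|y_{\rm phys}-y\|_{L^2(B_{\rm obs})}\lesssim M^{1/2}\delta^{3/2}\|\theta\|_{\mathcal Y_T}+(M\delta)^{1/2}|\Lambda|\,\|p\|_{H^1}+\|\Lambda p-a\|_{L^\infty}+\eta_\Omega .$$
*The constant depends only on $T,\kappa,\Omega,B_{\rm obs},c_0$, upper and lower bounds for $c$, and a lower bound for $\gamma$.*

*(ii) Fix the points $x_j$, the shapes $B_j$ and the space $U$. For small $\delta$,*
$$\eta\asymp\varepsilon_\delta:=\delta^{1/2}|\Lambda|+|\Lambda-L| .$$
*If $a=u_{\rm des}\in K(U_0)$ and $p=K^\dagger u_{\rm des}$, then*
$$\sup_{0\le t\le T}\|y_{\rm phys}-y\|_{L^2(B_{\rm obs})}\lesssim M^{1/2}\delta^{3/2}\|\theta\|_{\mathcal Y_T}+C_{\rm inv}\,\eta\,\|u_{\rm des}\|_{L^2}+\eta_\Omega . \tag{7}$$
*The constants are independent of $\delta$, $\psi_\ell$, $L$, $U_0$, $\theta$, $u_{\rm des}$ and the partition.*

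Theorem 2.6 of [MRS] bounds the $L^2(0,T)$ norm of this error and its supremum over $[t_0,T]$ for $t_0>0$. Both bounds follow from (7). The constant in (7) may depend on the actuator set, as theirs does through the norm of $B$. The constant in (i) does not.

## 4. Proof of Theorem B(i)

Fix a smooth $\chi$, compactly supported in $\{|x|<2\}$ and equal to $1$ on the unit ball. Let $\bar\varphi_j$ be the mean of $\varphi$ over $O_j$. Define the *flattening* of $\varphi$ by
$$\Pi\varphi=\varphi-\sum_j\chi\Big(\frac{x-x_j}{\delta}\Big)(\varphi-\bar\varphi_j).$$
It equals $\varphi$ outside $O$ and the constant $\bar\varphi_j$ on $D_j$. This gives the key identity
$$\gamma\nabla\Pi\varphi=\kappa\nabla\Pi\varphi . \tag{8}$$
The product rule and Poincaré's inequality $\|\varphi-\bar\varphi_j\|_{L^2(O_j)}\lesssim\delta\|\nabla\varphi\|_{L^2(O_j)}$ give
$$\begin{gathered}\|\Pi\varphi\|_{L^2(O)}\lesssim\|\varphi\|_{L^2(O)},\qquad\|\nabla\Pi\varphi\|_{L^2(O)}\lesssim\|\nabla\varphi\|_{L^2(O)},\\ \|\Delta\Pi\varphi\|_{L^2(O)}\lesssim\|\Delta\varphi\|_2+\delta^{-1}\|\nabla\varphi\|_{L^2(O)}\lesssim M^{1/3}\|\varphi\|_{H^2}.\end{gathered} \tag{9}$$
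The last step uses $\|\nabla\varphi\|_{L^2(O)}\le|O|^{1/3}\|\nabla\varphi\|_6$ and $|O|\asymp M\delta^3$.

**Lemma 1 (initial data).** $\ \sup_{t\le T}\|S_\delta(t)\theta-S(t)\theta\|_2\lesssim M^{1/2}\delta^{3/2}\|\theta\|_{\mathcal Y_T}$.

**Proof.** Let $v=S(t)\theta$ and $r=S_\delta(t)\theta-\Pi v$. By (8) and the equation for $v$, every $\zeta\in H^1(\mathbb R^3)$ satisfies
$$\int c\,r_t\zeta+\int\gamma\nabla r\cdot\nabla\zeta=\int_O(v_t-c\,\Pi v_t)\zeta+\kappa\int_O\nabla(v-\Pi v)\cdot\nabla\zeta .$$
Take $\zeta=r$ and absorb $\nabla r$ using the lower bound for $\gamma$. Since $r(0)=\theta-\Pi\theta$, Gronwall's inequality and (9) give
$$\sup_{t\le T}\|r\|_2^2\lesssim\|\theta\|_{L^2(O)}^2+\int_0^T\!\!\int_O\big(|v_t|^2+|\nabla v|^2\big)\lesssim|O|\,\|\theta\|_{\mathcal Y_T}^2 .$$
The same bound holds for $\|v-\Pi v\|_2^2\lesssim\|v\|_{L^2(O)}^2$. ∎

**Lemma 2 (a heated particle is a point source).** *If $p\in H^1$ and $p(0)=0$, then*
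$$\sup_{t\le T}\|u[p]-w[\Lambda p]\|_2\lesssim(M\delta)^{1/2}|\Lambda|\,\|p\|_{H^1}.$$

**Proof.** Both maps are convolutions in time, so $u[p]-w[\Lambda p]$ is the time integral of $u[p']-w[\Lambda p']$. It thus suffices to prove, for all $p\in L^2$, that
$$\|u[p]-w[\Lambda p]\|_{L^2((0,T)\times\mathbb R^3)}\lesssim(M\delta)^{1/2}|\Lambda|\,\|p\|_{L^2}. \tag{10}$$

We first bound $u=u[p]$ near the particles by Nash's argument. The semigroup $S_\delta$ is self-adjoint on $L^2(c\,dx)$ and, by the maximum principle, contractive on $L^1(c\,dx)$. For $f\in L^1\cap L^2$ with $\|f\|_1=1$, put $J(t)=\int c\,(S_\delta(t)f)^2$. Nash's inequality $\|v\|_2^{10/3}\lesssim\|\nabla v\|_2^2\|v\|_1^{4/3}$ gives
$$-J'=2\int\gamma|\nabla S_\delta f|^2\gtrsim J^{5/3},\qquad\text{so}\qquad J\lesssim t^{-3/2}.$$
Thus $S_\delta(t)$ has norm $\lesssim t^{-3/4}$ from $L^1$ to $L^2$, and by duality from $L^2$ to $L^\infty$. Composing these bounds, its norm from $L^1$ to $L^2(O)$ is
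$$\lesssim\min\big(t^{-3/4},\,|O|^{1/2}t^{-3/2}\big).$$
This function has integral $6|O|^{1/6}$ over $t>0$. Since $u(t)=\int_0^tS_\delta(t-s)(q(s)/c)\,ds$, Young's inequality gives
$$\|u\|_{L^2((0,T)\times O)}\lesssim M^{1/6}\delta^{1/2}|\Lambda|\,\|p\|_{L^2}. \tag{11}$$

Now let $f$ have norm $1$ in $L^2((0,T)\times\mathbb R^3)$. Solve $-\varphi_t-\kappa\Delta\varphi=f$ with $\varphi(T)=0$. The usual energy estimate gives $\|\varphi_t\|_{L^2L^2}+\|\varphi\|_{L^2H^2}\lesssim1$. Test the equation for $u$ with $\Pi\varphi$, using (8), and test the equation for $w[\Lambda p]$ with $\varphi$:
$$-\iint u\,(c\,\Pi\varphi_t+\kappa\Delta\Pi\varphi)=\sum_j\int_0^T(\Lambda p)_j\,\bar\varphi_j,\qquad\iint w[\Lambda p]\,f=\sum_j\int_0^T(\Lambda p)_j\,\varphi(x_j).$$
The function $f+c\,\Pi\varphi_t+\kappa\Delta\Pi\varphi$ vanishes outside $O$. Hence
$$\iint(u-w[\Lambda p])f=\int_0^T\!\!\int_Ou\,(f+c\,\Pi\varphi_t+\kappa\Delta\Pi\varphi)+\sum_j\int_0^T(\Lambda p)_j\big(\bar\varphi_j-\varphi(x_j)\big).$$
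By (9) and (11), the first term is bounded by the right side of (10). So is the second, because $|\bar\varphi_j-\varphi(x_j)|\lesssim\delta^{1/2}\|\varphi\|_{H^2}$. ∎

**Lemma 3 (the boundary).** *Let $\theta\in L^2(\mathbb R^3)$ and $w=S(t)\theta+w[a]$. Let $\dot y=A_0y+Ba$ with $y(0)=\theta|_\Omega$. For $0<\tau\le T$,*
$$\sup_{t\le\tau}\|w-y\|_{L^2(B_{\rm obs})}\lesssim\omega\,\big(\|\theta\|_2+\|a\|_{L^1(0,\tau)}\big),\qquad\omega=e^{-c_0d^2/(\kappa\tau)} .$$

**Proof.** Choose $\rho\in(0,1)$ with $\rho^2/4>c_0$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ within distance $\rho d$ of $B_{\rm obs}$. Let $f\in C_c^\infty(B_{\rm obs})$ with $\|f\|_2=1$, and put $v=S(t)f$.

For $t\le\tau$, the Gaussian $\Phi(t)$ and each of its spatial derivatives have $L^1$ norm $\lesssim\omega$ on $\{|x|\ge\rho d\}$. By Young's inequality, both $(1-\zeta)v$ and
$$R:=(\partial_t-\kappa\Delta)(\zeta v)=-\kappa(2\nabla\zeta\cdot\nabla v+v\Delta\zeta)$$
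have $H^2(\mathbb R^3)$ norm $\lesssim\omega$. The functions $\zeta v$ and $R$ have compact support in $\Omega$, so they lie in $D(A)$, where $e^{tA_0}$ is a contraction. Therefore
$$\|\zeta v(t)-e^{tA_0}f\|_{D(A)}=\Big\|\int_0^te^{(t-s)A_0}R(s)\,ds\Big\|_{D(A)}\lesssim\omega .$$
It follows that $h=v-e^{tA_0}f$ satisfies $\sup_\Omega|h|\lesssim\omega$, and that $\|v\|_{L^2(\mathbb R^3\setminus\Omega)}\lesssim\omega$. The two Duhamel formulas give
$$\langle w(t)-y(t),f\rangle=\int_\Omega\theta\,h(t)+\int_{\mathbb R^3\setminus\Omega}\theta\,v(t)+\sum_j\int_0^ta_j(s)\,h(t-s,x_j)\,ds .$$
Take the supremum over $f$. ∎

**Proof of (i).** Let $w=S(t)\theta+w[a]$. Then
$$y_{\rm phys}-w=(S_\delta-S)\theta+\big(u[p]-w[\Lambda p]\big)+w[\Lambda p-a].$$
By Lemma 1, Lemma 2 and (5), the quantity $X=\sup_{t\le T}\|y_{\rm phys}-w\|_2$ is bounded by the first three terms in (i).

On $I_n$, let $w_n$ be the whole-space point-source solution with input $a$ and initial value $y_{\rm phys}(t_n)$. Since $S$ is a contraction, $\|w_n-w\|_2\le X$. Hence $\|y_{\rm phys}-w_n\|_2\le2X$. Lemma 3 gives $\|w_n-y\|_{L^2(B_{\rm obs})}\lesssim\eta_\Omega$. ∎

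## 5. Proof of Theorem B(ii)

Constants may now depend on the fixed data in (ii).

**Upper bound.** For $i\ne j$, the function $t\mapsto\Phi(t,x_i-x_j)$ is smooth on $[0,T]$. Also $|m_i|\lesssim\delta^{3-\beta}\le\delta$. The integral term in (6) thus has norm $\lesssim\delta$ as an operator on $H^1(0,T)$, and a Neumann series gives
$$\|Kp-Lp\|_{H^1}\lesssim\delta|L|\,\|p\|_{H^1}\le\delta^{1/2}\varepsilon_\delta\|p\|_{H^1}. \tag{12}$$
Hence $\|\Lambda p-Kp\|_{L^\infty}\lesssim\varepsilon_\delta\|p\|_U$. Lemma 2 and (5) now give $\eta\lesssim\varepsilon_\delta$. Since $\|K^\dagger u_{\rm des}\|_U\le C_{\rm inv}\|u_{\rm des}\|_{L^2}$, part (i) gives (7) with $\varepsilon_\delta$ in place of $\eta$.

**Lower bound.** It remains to show $\varepsilon_\delta\lesssim\eta$. Fix a nonzero scalar time profile $\vartheta$ admissible in $U$. For each $\ell$, let $p$ have $\ell$-th component $\vartheta$ and all other components zero. Put $u=u[p]$ and $R=u-w[Lp]$. Norms of functions below are those of $L^2((0,T)\times\Omega)$. By (5) and (12),
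$$\|R\|\lesssim\eta+\delta^{1/2}\varepsilon_\delta .$$

Fix $\zeta\in C_c^\infty(0,T)$ with $\int\zeta\vartheta=1$, and $b_j\in C_c^\infty(B_j)$ with $b_j(0)=1$. The function $\varphi=\zeta(t)\,b_j((x-x_j)/\delta)$ is supported in $D_j$, which lies in $\Omega$ for small $\delta$. It satisfies $\|\varphi_t\|\lesssim\delta^{3/2}$ and $\|\Delta\varphi\|\lesssim\delta^{-1/2}$. By (11) and equation (4) inside $D_j$,
$$\Big|\iint u\varphi_t\Big|\lesssim\delta^2|\Lambda|,\qquad\Big|\iint u\Delta\varphi\Big|=\frac1{\gamma_j}\Big|\iint(q\varphi+c_ju\varphi_t)\Big|\lesssim\delta^\beta|\Lambda| .$$
Testing the equation for $w[Lp]$ with $\varphi$ gives
$$L_{j\ell}=\iint(R-u)(\varphi_t+\kappa\Delta\varphi).$$
Hence $\delta^{1/2}|L|\lesssim\eta+(\delta^{1/2}+\delta^\beta)\varepsilon_\delta$. Since $|\Lambda|\le|L|+\varepsilon_\delta$, we obtain
$$\delta^{1/2}|\Lambda|\lesssim\eta+(\delta^{1/2}+\delta^\beta)\varepsilon_\delta . \tag{13}$$

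The linear map $\alpha\mapsto w[\vartheta\alpha]$ from $\mathbb R^M$ to $L^2((0,T)\times\Omega)$ does not depend on $\delta$. It is injective, as one sees by applying the heat operator, and is therefore bounded below. Together with Lemma 2, this gives
$$|\Lambda-L|\lesssim\max_\ell\|w[(\Lambda-L)p]\|\le\max_\ell\big(\|R\|+\|u-w[\Lambda p]\|\big)\lesssim\eta+\delta^{1/2}\varepsilon_\delta+\delta^{1/2}|\Lambda| .$$
Combining this with (13) yields $\varepsilon_\delta\lesssim\eta+(\delta^{1/2}+\delta^\beta)\varepsilon_\delta$. For small $\delta$, the last term is absorbed on the left. ∎

**Remark.** At this accuracy the Volterra system can be dropped. Suppose $\Lambda$ has a right inverse $\Lambda^\dagger$, and let $a\in H^1$ with $a(0)=0$. By part (i), the choice $p(t)=\Lambda^\dagger a(t)$ realizes $a$ with source error $\lesssim(M\delta)^{1/2}|\Lambda|\,|\Lambda^\dagger|\,\|a\|_{H^1}$. As in [MRS], signed intensities are allowed here.

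## References

[CMS] X. Cao, A. Mukherjee, M. Sini, *Effective medium theory for heat generation using plasmonics: a parabolic transmission problem driven by the Maxwell system*, arXiv:2411.18091.

[FV] A. Friedman, M. Vogelius, *Identification of small inhomogeneities of extreme conductivity by boundary measurements: a theorem on continuous dependence*, Arch. Ration. Mech. Anal. 105 (1989), 299–326.

[KRW] K. Kunisch, S. S. Rodrigues, D. Walter, *Stabilizability for nonautonomous linear parabolic equations with actuators as distributions*, ESAIM Control Optim. Calc. Var. 30 (2024); arXiv:2308.08932.

[LS] L. Li, A. Strohmaier, *Heat kernel estimates for general boundary problems*, J. Spectr. Theory 6 (2016), 903–919.

[MRS] A. Mukherjee, S. S. Rodrigues, M. Sini, *Feedback stabilization and profile tracking for parabolic equations with singular thermo-plasmonic sources*, arXiv:2602.14581.

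[N] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[NV] H.-M. Nguyen, M. S. Vogelius, *A representation formula for the voltage perturbations caused by diametrically small conductivity inhomogeneities. Proof of uniform validity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 2283–2315.
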